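\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathsf{R}}

\title{A Short Proof of the Ramsey Theorem for Finite Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every long enough word over a finite monoid $M$ has $k$ consecutive non-empty factors whose products are one and the same idempotent. The \emph{Ramsey function} $\R_M(k)$ gives the length from which this holds. Jecker proved that $k^L\le \R_M(k)\le (k|M|^4)^L$, where the \emph{regular $\D$-length} $L$ is the size of a longest chain of idempotents of $M$.

We give a short proof of this theorem by induction on $L$, based on the minimal ideal of $M$ and on stabilisers of prefixes. It yields the stronger bound $\R_M(k)\le k^L|M|^{2L-1}$, and we show that the exponent $2L-1$ is optimal. We also give a short proof of Jecker's formula $\frac{n^2+n+2}{2}$ for the regular $\D$-length of the monoid of $n\times n$ Boolean matrices.
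\end{abstract}

\section{Introduction}

In algebraic language theory, a finite automaton is studied through the monoid formed by the actions of its input words. An idempotent of this monoid describes a piece of input that can be repeated without any further effect. Many pumping arguments therefore come down to the following question.
\begin{quote}
\emph{How long can a word over a finite monoid $M$ be if it never has $k$ consecutive non-empty factors that multiply to a common idempotent?}
\end{quote}
Jecker~\cite{Jecker} showed that the answer grows polynomially in $k$, and identified the degree. The purpose of this paper is to give a simpler proof of his theorem. After some examples, we discuss the Ramsey function and then the regular $\D$-length.

\subsection{Examples}

\paragraph{Group}
The only idempotent of a finite group $G$ is its neutral element. In a word of length $k|G|$, some $k+1$ prefixes have the same product, and the $k$ factors between their endpoints are neutral. Our proof uses this classical argument twice.

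\paragraph{Max monoid}
Let $H_n$ be the set $\{1,\dots,n\}$ under the operation $\max$. Its $n$ elements form a chain of idempotents. Each link of the chain multiplies the required length by $k$, so that $\R_{H_n}(k)=k^n$~\cite{Jecker}.

\paragraph{Relation monoid}
The monoid $B_n$ of $n\times n$ Boolean matrices contains the transition monoid of every non-deterministic automaton with $n$ states. It has $2^{n^2}$ elements, but its chains of idempotents are short.

\subsection{Ramsey function}

We write $\R_M(k)$ for the least length at which every word over $M$ contains $k$ factors as above.

\paragraph{Related work}
Ramsey's Theorem and Simon's Factorisation Forest Theorem~\cite{Simon} both bound $\R_M(k)$, and Hall and Sapir~\cite{HS} studied the case $k=1$. The closest work is Jecker's proof~\cite[Theorem~1]{Jecker} that
\[
k^L\le \R_M(k)\le (k|M|^4)^L,
\]
where $L$ is the size of the largest max monoid embedded in $M$. This bound has recently been applied to sequential flows~\cite{GMT} and to indexed languages~\cite{MMZ}, and we know of no other proof of it. It is obtained from an algorithm that works in rounds. Each round applies the pigeonhole principle twice to pairs made of a prefix and a suffix, builds an idempotent from the outcome, and tests it against $k$ factors. Three invariants linking successive rounds then show that the idempotents produced are distinct and form a chain.

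\paragraph{Our contributions}
We prove the following theorem, which contains Jecker's since $2L-1\le 4L$.

\begin{theorem}\label{thm:main}
If $M$ is a finite monoid of regular $\D$-length $L$, then for all $k\in\mathbb N$,
\[
k^L\le \R_M(k)\le k^L|M|^{2L-1}.
\]
\end{theorem}

The proof of the upper bound is a case distinction on the minimal ideal $K$ of $M$. Cut the word into $k|M|$ blocks. If all the blocks have their product in $K$, then the argument for groups applies almost unchanged. Otherwise, some block has many prefixes with the same product $x\notin K$. The factors between them lie in the submonoid $\{y: xy=x\}$. This submonoid misses $K$, so its chains of idempotents are shorter, and induction applies. We thus need no suffixes, no search for candidate idempotents, and no invariants across rounds. Green's relations are not needed either.

The simpler argument also gives the right dependence on $|M|$: for fixed $L$, the upper bound is tight up to a constant factor.

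\begin{theorem}\label{thm:opt}
For all $L,n\ge1$ there is a monoid $M$ of regular $\D$-length $L$ such that $|M|\le(2L-1)n$ and $\R_M(k)\ge k^Ln^{2L-1}$ for all $k\in\mathbb N$.
\end{theorem}

Several ingredients are not ours. The properties of the minimal ideal go back to Suschkewitsch~\cite{Sus}. Distinguishing factors inside and outside an ideal, and treating a regular $\D$-class like a group, are familiar from proofs of Simon's theorem~\cite{CL,Col,Kuf}; Proposition~\ref{prop:K} is an instance of the latter idea. The use of factors absorbed by a prefix, and the witness for the lower bound $k^L$, come from~\cite{Jecker}. What we believe to be new is the induction through stabilisers that miss the minimal ideal, the resulting bound, and its optimality.

\subsection{Regular $\D$-length}

To apply Theorem~\ref{thm:main} to non-deterministic automata, one needs the second result of~\cite{Jecker}.

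\begin{theorem}[Jecker]\label{thm:bool}
The monoid $B_n$ has regular $\D$-length $\frac{n^2+n+2}{2}$.
\end{theorem}

We reprove this as well, in Section~\ref{sec:bool}. We keep Jecker's idea of a decreasing count of single indices and incomparable pairs, but we carry it out in a row basis. This replaces his analysis of stable matrices, positive sets and free pairs by two short lemmas. The proof of Theorem~\ref{thm:main} does not depend on Theorems~\ref{thm:opt} and~\ref{thm:bool}.

\section{Definitions and notations}

We write $[i,j]$ for the set of integers from $i$ to $j$. Apart from the pigeonhole principle, the only fact we use without proof is that every element $m$ of a finite monoid has an idempotent positive power, denoted $m^\#$.

\paragraph{Monoids}
All monoids are finite, and a submonoid of $M$ contains the neutral element $1_M$. For idempotents $e$ and $f$, we write $f\le e$ if $ef=fe=f$. This is a partial order with greatest element $1_M$. An embedding of $H_\ell$ in $M$ is the same thing as a chain of idempotents
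\[
1_M=e_1>e_2>\dots>e_\ell .
\]
Hence the \emph{regular $\D$-length} $L(M)\ge1$, defined in~\cite{Jecker} as the largest $\ell$ for which $H_\ell$ embeds in $M$, is the number of elements of a longest chain of idempotents.

\paragraph{Ramsey decomposition}
A word $u=a_1\dots a_N\in M^*$ has $N+1$ \emph{positions} $0,\dots,N$. The factor between positions $i\le j$ is $u[i,j]=a_{i+1}\dots a_j$. We write $\pi(u)\in M$ for the product of the letters of $u$, which is $1_M$ if $u$ is empty, and we say that $u$ \emph{reduces} to $\pi(u)$. A \emph{Ramsey $k$-decomposition} of $u$ consists of $k$ consecutive non-empty factors of $u$ that reduce to a common idempotent. Thus $\R_M(k)$ is the least $N$ such that all words of length $N$ have one. All longer words then have one too.

The following remark is immediate from the definition.
\begin{quote}
$(\ast)$\quad Let $v_1,\dots,v_n$ be consecutive non-empty factors of $u$. If the $n$-letter word with letters $\pi(v_1),\dots,\pi(v_n)$ has a Ramsey $k$-decomposition, then so does $u$.
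\end{quote}
Since $\R_M(0)=0$, we assume from now on that $k\ge1$.

\section{Ramsey decompositions}

We first treat two special cases: words over the minimal ideal (Subsection~\ref{sub:K}) and words over a max monoid (Subsection~\ref{sub:max}). We prove Theorem~\ref{thm:main} in Subsection~\ref{sub:gen}, and Theorem~\ref{thm:opt} in Subsection~\ref{sub:opt}.

\subsection{Minimal ideal: prefix colouring}\label{sub:K}

Fix a monoid $M$. Let $r$ be the smallest size of a set $aM=\{am: m\in M\}$ with $a\in M$, and let
\[
K=\{a\in M: |aM|=r\}.
\]
This non-empty set is the minimal ideal of $M$, although we only use the definition just given.

\begin{proposition}\label{prop:K}
Every word of length $k|M|$ with letters in $K$ has a Ramsey $k$-decomposition.
\end{proposition}

\paragraph{Key lemma}
We call the sets $aM$ with $a\in K$ the \emph{cells} of $M$.

\begin{lemma}\label{lem:K}
\begin{enumerate}
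\item[(a)] If $a\in K$ and $s,t\in M$, then $sat\in K$.
\item[(b)] There are $|K|/r$ cells, and they partition $K$.
\item[(c)] For every $x\in M$, the map $y\mapsto xy$ is injective on each cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in K$. (a) The set $satM\subseteq s(aM)$ has at most $r$ elements, hence exactly $r$. (b) We have $a\in aM\subseteq K$. If $b\in aM$, then $bM\subseteq aM$, and so $bM=aM$ by minimality of $r$. (c) The map sends $aM$ onto $xaM$, and both sets have $r$ elements.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Let $u=a_1\dots a_N\in K^*$ with $N=k|M|$, and choose any $a_0,a_{N+1}\in K$. Give each position $i\in[0,N]$ the colour
\[
\bigl(\,a_0a_1\cdots a_i,\ \ a_{i+1}M\,\bigr).
\]
The first component is one of the $r$ elements of $a_0M$, and the second is one of the $|K|/r$ cells. So there are at most $|K|\le|M|$ colours, and some $k+1$ positions share a colour $(x,C)$.

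These positions delimit $k$ consecutive non-empty factors. The product $y$ of any of them satisfies $xy=x$ by the first component, and $y\in C$ by the second. By Lemma~\ref{lem:K}(c), only one element of $C$ satisfies $xy=x$, so the $k$ factors reduce to the same element $e$. Finally $e^2\in C$ and $xe^2=x$, so $e^2=e$ for the same reason.
\end{proof}

\subsection{Max monoid: counting letters}\label{sub:max}

The lower bound is given by Jecker's witness.

\begin{proposition}\label{prop:low}
If $M$ has a chain of idempotents $e_1>\dots>e_L$, then $\R_M(k)\ge k^L$.
\end{proposition}

\begin{proof}
Let $u_0$ be the empty word, and let $u_j=(u_{j-1}e_j)^{k-1}u_{j-1}$ for $j\in[1,L]$, so that $|u_j|=k^j-1$. A factor of $u_j$ reduces to $e_j$ exactly when it contains the letter $e_j$, and this letter occurs only $k-1$ times. A Ramsey $k$-decomposition of $u_j$ must therefore avoid the letter $e_j$, and so lie within one copy of $u_{j-1}$. As $u_0$ has no such decomposition, neither has $u_L$.
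\end{proof}

\subsection{General setting}\label{sub:gen}

The induction rests on the following observation.

\begin{lemma}\label{lem:drop}
If a submonoid $T$ of $M$ is disjoint from $K$, then $L(T)<L(M)$.
\end{lemma}

\begin{proof}
Let $e$ be the least element of a longest chain of idempotents of $T$, and let $a\in K$. The idempotent $f=(eae)^\#$ satisfies $ef=fe=f$. It lies in $K$, hence $f\ne e$, and $f$ extends the chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:low}. We prove the upper bound for all monoids by strong induction on $L$. Take a word $u\in M^*$ of length $k^L|M|^{2L-1}$, and cut it into $k|M|$ blocks of length $k^{L-1}|M|^{2L-2}$. If every block reduces to an element of $K$, we conclude by Proposition~\ref{prop:K} and $(\ast)$.

Otherwise, let $v$ be a block with $\pi(v)\notin K$. By Lemma~\ref{lem:K}(a), no prefix of $v$ reduces to an element of $K$. In particular $1_M\notin K$, so Lemma~\ref{lem:drop} with $T=\{1_M\}$ gives $L\ge2$. (This settles the case $L=1$.) We can therefore write $|v|=n|M|$, where
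\[
n=k^{L-1}|M|^{2L-3}
\]
is a positive integer. Some $n+1$ prefixes of $v$ reduce to the same element $x\notin K$. Their endpoints delimit $n$ consecutive non-empty factors, whose products all lie in the submonoid
\[
T=\{y\in M: xy=x\}.
\]
This submonoid is disjoint from $K$, since $y\in T\cap K$ would give $x=xy\in K$. So $L(T)\le L-1$ by Lemma~\ref{lem:drop}. As $|T|\le|M|$, the induction hypothesis gives $\R_T(k)\le n$, and we conclude by $(\ast)$.
\end{proof}

\subsection{Stacked groups: optimality}\label{sub:opt}

We now prove Theorem~\ref{thm:opt}. The construction alternates groups, which make the first case of the above proof costly, with bounded counters, which make the second case costly. Call a word \emph{free} if it has no Ramsey $k$-decomposition. For words $v$ and $w=c_1\dots c_m$, let
\[
v\triangleright w=v\,c_1\,v\,c_2\dots v\,c_m\,v,
\qquad\text{so that}\qquad
|v\triangleright w|+1=(|v|+1)(|w|+1).
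\]

\paragraph{Group}
Let $G=\mathbb Z/n\mathbb Z$, written additively. The word $w=(0^{k-1}1)^{n-1}0^{k-1}$ has length $kn-1$, and each element of $G$ is the sum of exactly $k$ of its prefixes. A Ramsey $k$-decomposition would give $k+1$ prefixes with the same sum, so $w$ is free.

\paragraph{Group with a counter}
Consider the semigroup
\[
S=\{(s,0): 1\le s<n\}\cup\{(n,g): g\in G\},
\qquad
(s,g)\cdot(s',g')=(\min(s+s',n),\,g+g').
\]
It has $2n-1$ elements, and its only idempotent is $(n,0)$. Let $\bar w$ be obtained from $w$ by replacing each letter $g$ with $(n,g)$. Let $w'=v\triangleright\bar w$, where $v$ consists of $n-1$ letters $(1,0)$. Then $|w'|=kn^2-1$.

A non-empty factor of $w'$ that reduces to $(n,0)$ cannot lie within a copy of $v$. So it contains letters of $\bar w$, and their second components sum to $0$. Erasing the copies of $v$ would thus turn a Ramsey $k$-decomposition of $w'$ into one of $w$. Hence $w'$ is free.

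\paragraph{Stack}
Let $M$ be the disjoint union of layers $S_1,\dots,S_L$, where $S_1=G$ and the other layers are copies of $S$. Inside a layer we keep the given product. For $a\in S_i$ and $b\in S_j$ with $i<j$, we set $ab=ba=b$. However it is bracketed, a product in $M$ equals the product of its terms from the highest layer present. So $M$ is a monoid, with neutral element $0\in S_1$ and size at most $(2L-1)n$. It has one idempotent in each layer, and these form a chain, so $L(M)=L$.

\paragraph{Witness}
Let $u_1=w$, and for $j\in[2,L]$ let $u_j=u_{j-1}\triangleright w'_j$, where $w'_j$ is the copy of $w'$ in $S_j$. Suppose that $u_{j-1}$ is free and that $u_j$ has a Ramsey $k$-decomposition with idempotent $e$. If $e\in S_j$, then each of the $k$ factors contains a letter of $S_j$, and erasing all other letters gives a Ramsey $k$-decomposition of $w'_j$. If $e\notin S_j$, then the $k$ factors avoid $S_j$, so they lie within one copy of $u_{j-1}$. Both cases are impossible. By induction $u_L$ is free, and
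\[
\R_M(k)\ge|u_L|+1=kn\,(kn^2)^{L-1}=k^Ln^{2L-1}.
\]
This proves Theorem~\ref{thm:opt}.\qed

\section{Regular $\D$-length of the monoid of Boolean matrices}\label{sec:bool}

This section proves Theorem~\ref{thm:bool}. For $A\in B_n$ and $X\subseteq[1,n]$, let
\[
XA=\{j: A_{ij}=1\text{ for some }i\in X\}.
\]
We write $iA$ for $\{i\}A$ and call it the $i$-th \emph{row} of $A$. Then $XA$ is the union of the rows indexed by $X$, and $(XA)B=X(AB)$.

\paragraph{Basis}
A set $I\subseteq[1,n]$ \emph{spans} $A$ if every row of $A$ is a (possibly empty) union of rows indexed by $I$. A \emph{basis} of $A$ is a spanning set that is minimal for inclusion. Distinct indices of a basis have distinct rows.

\paragraph{Weight}
The \emph{weight} of a basis $I$ of $A$ is $|I|$ plus the number of pairs $\{i,j\}\subseteq I$ such that neither of $iA$ and $jA$ contains the other. It is an integer between $0$ and $n+\binom n2$.

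\subsection{Upper bound}

We show that bases can be chosen along any descending chain of idempotents so that the weight strictly decreases. Such a chain then has at most $1+n+\binom n2=\frac{n^2+n+2}{2}$ elements. The first lemma is a form of the classical fact that the row space of an idempotent Boolean matrix is a distributive lattice~\cite{Zar}.

\begin{lemma}\label{lem:prime}
Let $I$ be a basis of an idempotent $B\in B_n$, let $i\in I$, and let $Y\subseteq[1,n]$. If $iB\subseteq YB$, then $iB\subseteq jB$ for some $j\in Y$.
\end{lemma}

\begin{proof}
The row $iB=(iB)B$ is the union of the rows $pB$ with $p\in iB$. If these were all proper subsets of $iB$, each would be a union of rows indexed by $I\setminus\{i\}$. The same would then hold for $iB$, against the minimality of $I$. So $pB=iB$ for some $p\in iB$. Since $p\in YB$, there is $j\in Y$ with $p\in jB$, and then $iB=pB\subseteq (jB)B=jB$.
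\end{proof}

\begin{lemma}\label{lem:weight}
Let $B<A$ be idempotents of $B_n$, and let $I$ be a basis of $A$. Then $B$ has a basis of smaller weight than $I$.
\end{lemma}

\begin{proof}
Since $AB=B$, all $X,Y\subseteq[1,n]$ satisfy
\begin{equation}\label{eq:mono}
XA\subseteq YA\ \Longrightarrow\ XB\subseteq YB .
\end{equation}
Hence $I$ spans $B$, and so contains a basis $J$ of $B$. By \eqref{eq:mono}, a pair whose rows are incomparable in $B$ also has incomparable rows in $A$. So the weight of $J$ is at most that of $I$.

Suppose that the weights are equal. Then $J=I$, and the same pairs of $I$ are incomparable in $A$ and in $B$. We deduce the converse of \eqref{eq:mono}.

First let $i\ne j$ be elements of $I$ with $iB\subseteq jB$. Then $iA$ and $jA$ are comparable. The inclusion $jA\subseteq iA$ would give $iB=jB$ by \eqref{eq:mono}, which is impossible in a basis of $B$. So $iA\subseteq jA$. By Lemma~\ref{lem:prime}, the converse of \eqref{eq:mono} follows for all $X,Y\subseteq I$. It extends to arbitrary sets, because every $X$ can be replaced by some $X'\subseteq I$ with $X'A=XA$, and then also $X'B=XB$.

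Now take any $X$, and let $Y=XB$. Then $XB=YB$, so $XA=YA=X(BA)=XB$. Therefore $A=B$, a contradiction.
\end{proof}

\subsection{Lower bound}

For completeness, we check the chain constructed in~\cite{Jecker}. We identify matrices with binary relations on $[1,n]$.

\paragraph{Adding pairs}
For $t\in[0,\binom n2]$, let $P_t$ consist of the diagonal and the first $t$ pairs $(i,j)$ with $i<j$, in lexicographic order. If $i<j<l$, then $(i,l)$ precedes $(j,l)$, so $P_t$ is transitive. Let $s\le t$. As $P_s$ is reflexive and contained in $P_t$, we get $P_t\subseteq P_sP_t\subseteq P_tP_t\subseteq P_t$, and likewise $P_tP_s=P_t$. Hence $P_0>P_1>\dots>P_{\binom n2}$ is a chain of idempotents.

\paragraph{Removing rows}
For $s\in[0,n]$, let $U_s=\{(i,j): i\le j\text{ and }i\le s\}$. These relations are distinct, and $U_sU_t=U_{\min(s,t)}$. So the chain continues with $P_{\binom n2}=U_n>U_{n-1}>\dots>U_0$. It has $\binom n2+1+n$ elements in all, which proves Theorem~\ref{thm:bool}.\qed

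\end{document}
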